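\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\del{\partial}
\newcommand{\ov}{\overline}

\title{Characterizing maximum rotation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two binary trees with $n\geq 11$ internal nodes are at rotation distance at most $2n-6$, and some pairs attain this bound. Mathieu and Thurston conjectured that these pairs can be characterized in terms of the triangulated sphere which the two trees define. We give such a characterization for all large $n$, by a short list of forbidden configurations. Our criterion is always necessary. It is sufficient except on one family of thin tubes, which contains a bounded number of spheres for each $n$ and on which the criterion can fail. For that family we give an algorithm instead. It follows that pairs at maximum distance can be recognized in polynomial time. The lower bound comes from a potential function on sets of tetrahedra, controlled by Euler's formula.
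\end{abstract}

\section{Introduction}

\paragraph*{Background.}
Binary trees with $n$ internal nodes correspond to triangulations of an $(n+2)$-gon, and rotations correspond to flips. Let $d(T_1,T_2)$ be the least number of flips leading from $T_1$ to $T_2$. Sleator, Tarjan and Thurston [1] used hyperbolic geometry to show that the maximum of $d$ is $2n-6$ for large $n$. Mathieu and Thurston [2] outlined a combinatorial proof, based on flows, for an explicit pair of zig-zags. Pournin [3] settled every $n\geq11$, and Doyle, Ellison and Wang [4] reached the same range by simplifying the method of [2].

Each of these works exhibits particular pairs. Mathieu and Thurston conjectured that \emph{all} the extremal pairs can be characterized by looking at the sphere $\sigma$ obtained by gluing $T_1$ to $T_2$ along the polygon. They named three obstructions: a degree greater than 6, a degree 3, and two adjacent degrees 4. Later, [4] found two families of thin tubes which can be filled with fewer than $2n-6$ tetrahedra, and suggested that this is rare when all degrees are 5 or 6. The question is delicate, because a small filling need not give a short flip sequence [4,6], and because rotation distance is NP-complete [7].

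\paragraph*{Results.}
The \emph{curvature} of a vertex of $\sigma$ is 6 minus its degree. The curvature of a disc is the total curvature of its interior vertices. A \emph{waist} is a cycle of length at most 8 which bounds a disc of curvature 6. Lay a waist out in the triangular lattice, keeping the angles that it makes in the disc. Its two ends then differ by a vector $ae_1+be_2$, where $e_1,e_2$ are unit vectors at $60^\circ$ and $a\geq b\geq0$. We call $(a,b)$ the \emph{type} of the waist. Its length is at least $a+b$.

\begin{theorem}\label{main}
Let $n$ be larger than some constant. If $d(T_1,T_2)=2n-6$, then:
\begin{itemize}
\item[(i)] $T_1$ and $T_2$ share no diagonal, and all degrees in $\sigma$ are 4, 5 or 6;
\item[(ii)] no two vertices of degree 4 are adjacent, no vertex of degree 5 has two neighbors of degree 4, and no vertex of degree 4 has three neighbors of degree 5;
\item[(iii)] $\sigma$ has no waist of type $(4,2)$, of type $(3,3)$, or of type $(a,b)$ with $a+b\leq5$.
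\end{itemize}
Conversely, if (i)--(iii) hold and $\sigma$ has no waist of type $(5,1)$, then $d(T_1,T_2)=2n-6$.
\end{theorem}

Thus, outside type $(5,1)$, the answer depends only on $\sigma$, and not on the way the polygon runs through it. The exception concerns a bounded number of spheres for each $n$. It includes the extremal examples of [4], and it cannot be removed.

\begin{theorem}\label{algo}
Infinitely many pairs satisfy (i)--(iii), have a waist of type $(5,1)$, and are at distance less than $2n-6$. Nevertheless, one can decide in polynomial time whether an arbitrary pair is at distance $2n-6$.
\end{theorem}

We do not have an explicit criterion for type $(5,1)$, and we have not computed the constant in theorem \ref{main}.

\paragraph*{The proof method.}
As in [1], a flip sequence fills $\sigma$ with tetrahedra. We remove these tetrahedra, all those at one vertex at a time, and follow a potential. Euler's formula shows that once a large region of $\sigma$ has been uncovered, we can always continue without increasing the potential. The main work is to get this process started. In the other direction, we construct fillings with at most $2n-7$ tetrahedra and show that they can be ordered into flips, whatever the polygon is.

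\paragraph*{Comparing the methods.}
The proofs in [2,4] construct weights on triangles, adapted to one sphere and valid against all fillings. Our potential is adapted to one filling, and the same definition serves for all spheres. Its basic step is a relative of the normalization in [1] and of vertex deletion in [3]. The price is that our argument uses integrality, and says nothing about the linear program of [2].

\paragraph*{Plan of the paper.}
In section \ref{prelim}, we study short cycles in $\sigma$. In section \ref{potential}, we define the potential. In section \ref{lower}, we prove that the criterion is sufficient, and in section \ref{upper}, that it is necessary. In section \ref{exception}, we prove theorem \ref{algo}. Section \ref{comments} contains some comments.

\section{Preliminaries: fillings, discs and tubes}\label{prelim}

Until section \ref{upper}, $\sigma$ is a simplicial sphere with $2n$ faces and all degrees at most 6. Its total curvature is 12. Throughout, $n$ is sufficiently large, \emph{bounded} means bounded by an absolute constant, and \emph{flat} means of curvature 0. A set of faces is \emph{large} if it has more than 1000 elements, and \emph{connected} if it is connected through edges.

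\subsection{Flips and fillings}

Orient the triangles of the polygon counterclockwise, so that $\sigma=T_1-T_2$. A \emph{filling} is a list $M$ of oriented tetrahedra, each on four distinct vertices of $\sigma$, whose boundaries add up to $\sigma$. A flip sequence gives a filling with one tetrahedron per flip. The \emph{cone} from a vertex $u$ joins $u$ to every face not containing it. It comes from a flip sequence, so $d(T_1,T_2)\leq 2n-\deg u$ [1].

We use one theorem of Doyle, Ellison and Wang [5, Theorem 2]: \emph{a filling of minimum size is a simplicial triangulation of the ball with boundary $\sigma$.}

\subsection{Small discs}

Consider a triangulated disc of perimeter $\ell$ and curvature $K$, with interior degrees at most 6. Let $k(u)$ be the number of its faces at a boundary vertex $u$. Euler's formula gives
\begin{equation}\label{gb}
\sum_u\,(3-k(u))=6-K.
\end{equation}
A \emph{chord} is an interior edge joining two boundary vertices. If the disc has no chord and is not a single face, its interior vertices span a connected graph $G$. The outer walk of $G$ has length
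\[
\ell'=\sum_u(k(u)-2)=\ell+K-6,
\]
and the \emph{outer layer}, between this walk and the boundary, has $\ell+\ell'$ faces. For degrees 5 and 6, facts like the following are familiar from the study of fullerenes [8].

\begin{lemma}\label{discs}
Assume that $K\leq5$.
\begin{itemize}
\item[(a)] The disc has at most $\ell^2-4$ faces.
\item[(b)] If it has an interior vertex, then $\ell+K\geq6$, with equality only for the star of a vertex. This holds even if multiple edges are allowed.
\item[(c)] Suppose that $\ell\leq6$, that the interior degrees are 5 or 6, and that some interior vertex $u$ has degree 6. Then $\ell=6$, and the disc is either the star of $u$ or \emph{special}: its interior consists of a vertex of degree 5 surrounded by $u$ and four vertices of degree 5, and $k=(2,3,3,3,3,3)$.
\item[(d)] If the disc lies in a sphere satisfying (i) and (ii), and $\ell\leq5$, then $k\leq\ell-2$ everywhere.
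\end{itemize}
\end{lemma}

\begin{proof}
(a) Use induction on $\ell$. A chord gives two discs whose perimeters add up to $\ell+2$. Otherwise, removing the outer layer takes at most $2\ell-1$ faces and leaves discs of total perimeter at most $\ell-1$.

(b) Cut along the chords. A piece with an interior vertex has $k\geq2$ everywhere, and (\ref{gb}) applies.

(c) We first show by induction on $\ell$ that for $\ell\leq5$, the only disc with an interior vertex is the star of a vertex of degree 5. We may assume that there is no chord. Since $\ell'\leq\ell-1\leq4$, all of $G$ lies on its outer walk. So $K\leq\max(1,\ell')$, and $\ell\leq5$ forces $\ell'=0$. Hence a disc as in (c) has $\ell=6$, no chord, and $K=\ell'$. If $\ell'>0$, then $G$ has at least $\ell'+1$ vertices, so its outer walk is a 5-cycle around one vertex. This is the special disc.

(d) Take a counterexample with the fewest faces. It has no chord, because the bound adds up over the two sides of a chord. If $\ell=3$, then $G$ is a vertex of curvature 3 or an edge of curvature 5, against (i). If $\ell=4$, then $G$ is an edge of curvature 4 or a face of curvature 5, against (ii).

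If $\ell=5$, some boundary vertex is adjacent to three distinct consecutive vertices of the outer walk. Call the middle one $z$. If $G$ is a face, then $z$ has degree 3. Otherwise $\ell'=4$ and $K=5$. By minimality, $G$ is a path with three vertices, a 4-cycle around one vertex, or a 4-cycle with a chord. A path of curvature 5 violates (ii). In the other two cases $z$ has degree 4. It is adjacent either to the central vertex, of degree 4, or to three vertices of total curvature 3. Both violate (ii).
\end{proof}

\subsection{Tubes}

The \emph{cylinder of type} $(a,b)$ is the quotient of the lattice by $ae_1+be_2$. A \emph{ring} is a shortest cycle around it, of length $a+b$.

\begin{lemma}\label{tubes}
Suppose that $\sigma$ has a waist of type $(a,b)$. Then there is a nested sequence of discs of curvature 6, bounded by waists of this type, in which the first disc, the complement of the last, and all successive differences have bounded size. Moreover, $\sigma$ contains a piece of the cylinder of type $(a,b)$ whose length tends to infinity with $n$.
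\end{lemma}

\begin{proof}
Take a large disc of curvature 6 and perimeter at most 8. Cut it along a chord if it has one, and otherwise remove its outer layer. By lemma \ref{discs}(a), one of the resulting discs has curvature 6, and we keep that one. What we discard is bounded and flat, so the type is unchanged. Iterate this on the given disc, and also on the other side of the waist if that side is large, in which case it too has curvature 6. This gives the sequence.

The perimeter never increases. It stays the same only when there is no chord and the outer walk is a cycle, so this happens for a long run of layers. Inside such a run, $k$ takes the values $2,3,4$, with as many 2's as 4's. These alternate, since the distance between two consecutive 2's would shrink with each layer until a chord appeared. So each cycle of the run is a shortest lattice path, and the next cycle is its translate.
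\end{proof}

\section{Defining the potential function}\label{potential}

In this section and the next, $\sigma$ satisfies (i)--(iii).

\subsection{Removing tetrahedra}

Let $M$ be any filling. Match each face of $\sigma$ with an equal face of a tetrahedron, and group the other faces of tetrahedra into opposite pairs. Let $O\subseteq M$ be a set of tetrahedra, thought of as removed. Let $\del O$ be the list of their faces which are not paired within $O$. It consists of some faces of $\sigma$, which we call \emph{free}, and of \emph{inner triangles}. The other faces of $\sigma$ are \emph{covered}. The potential is
\[
D(O)=|M\setminus O|+|\del O|-2n.
\]
Thus $D(\emptyset)=|M|-2n$ and $D(M)=0$.

For a vertex $u$, let $s(u)$ be the number of triangles of $\del O$ at $u$, minus $\deg u$. Call $u$ \emph{active} if it lies in a tetrahedron outside $O$. An inactive vertex has $s(u)=0$. An active vertex with $s(u)=0$ is \emph{tight}. Let $O+u$ be $O$ together with all the tetrahedra containing $u$.

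\begin{lemma}\label{step}
(a) $D(O+u)\leq D(O)-s(u)$.

(b) If a tetrahedron outside $O$ lies against two or more inner triangles, adding it to $O$ decreases $D$.

(c) Suppose that there is no such tetrahedron, and that equality holds in (a). For $w\neq u$, let the edge $uw$ lie in $t(w)$ tetrahedra outside $O$, in $\lambda(w)$ inner triangles, and in $\mu(w)$ covered faces. Then $t(w)\geq\lambda(w)$, and passing to $O+u$ increases $s(w)$ by $t(w)-\lambda(w)+\mu(w)$.
\end{lemma}

\begin{proof}
The triangles of $\del(O+u)$ at $u$ are the faces of $\sigma$ at $u$. Each added tetrahedron contributes at most one other triangle, the one opposite $u$. This proves (a). In case of equality, all these opposite triangles do appear and no triangle avoiding $u$ disappears, which gives (c). In (b), $|M\setminus O|$ decreases and $|\del O|$ does not increase.
\end{proof}

Call $O$ \emph{stable} if $D$ cannot be decreased by adding one tetrahedron, or by passing to $O+u$ or $O+u+w$. By the lemma, a stable $O$ has $s\leq0$ everywhere, and
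\begin{equation}\label{adjacent}
\text{no edge of a covered face joins two tight vertices.}
\end{equation}

\subsection{Analyzing the free region}

Suppose that $s\leq0$ everywhere. Let $A\neq\sigma$ be a large component of the set of free faces. Its boundary vertices are active. Let $Z$ be the set of those which are tight.

Glue the triangles of $\del O$ along their edges into closed oriented surfaces, always gluing adjacent free faces to each other. Let $\Gamma$ be the surface containing $A$. We say that $\Gamma$ is \emph{regular} if it is a sphere in which no vertex of $\sigma$ occurs twice, and $A$ is bounded by disjoint cycles. Then $\Gamma$ is obtained from $\sigma$ by replacing each disc $\Delta$ complementary to $A$ by a disc $\Lambda$ with the same boundary. Let $k$ and $q$ count the faces of $\Delta$ and of $\Lambda$ at the boundary vertices. By (\ref{gb}),
\begin{equation}\label{balance}
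\sum_u\,(k(u)-q(u))+K(\Lambda)=K(\Delta),\qquad k(u)-q(u)\geq-s(u).
\end{equation}

\begin{lemma}\label{stuck}
(a) If $Z$ is empty, then $\sigma$ has a waist of length 6, and some vertex is tight.

(b) Suppose that $\sigma$ has no waist of length 6, and that $A$ contains a disc of curvature 6 if $\sigma$ has a waist. Suppose that $Z$ consists of single vertices and of non-adjacent pairs, at distance more than 1000 from one another and from all curved vertices. Then $\Gamma$ is regular, and the complement of $A$ is one disc of curvature 6, bounded by a waist.
\end{lemma}

\begin{proof}
Since $A$ is connected, the components of its complement are discs. Each component $X$ of the boundary of $A$ consists of the boundaries of some of these discs, attached at vertices in a tree-like way. If their perimeters are $\ell_j$, then $X$ has $|X|=1+\sum(\ell_j-1)$ vertices. Let $K(X)$ be the total curvature of these discs, and put
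\[
e(X)=|X\setminus Z|-K(X).
\]
The total curvature of $\Gamma$ is $6\chi(\Gamma)\leq12$. A vertex $u$ occurring in $\Gamma$ contributes at least $6-\deg u-s(u)\geq0$, and at least 6 more if it occurs twice. The vertices of $A$ have curvature $12-\sum K(X)$ in $\sigma$. Hence $\sum e(X)\leq0$. This sum is at most $-6$ unless $\Gamma$ is a sphere without repeated vertices.

In particular $|X\setminus Z|\leq12$, so $|X|\leq14$ by the assumptions on $Z$. The region of $\sigma\setminus X$ containing $A$ therefore has perimeter at most 20. It is large, so it has curvature at least 6 by lemma \ref{discs}(a). Thus $K(X)\leq6$.

By (iii) and lemma \ref{discs}(d), each disc has $K\leq\ell-1$ or $K=\ell\in\{5,6\}$. If $X$ bounds a disc of the second kind, its other discs have $K\leq1\leq\ell-2$. So if $X$ misses $Z$, then $e(X)\geq0$, with equality only for a single disc with $K=\ell$.

(a) Here every $e(X)$ is 0, and $\Gamma$ is regular. By (\ref{balance}), each $\Lambda$ is flat and $k=q+1$. Suppose that $\Lambda$ has no interior vertex. A triangulated pentagon has a vertex with $q=3$, which contradicts lemma \ref{discs}(d). A triangulated hexagon has
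\begin{equation}\label{hexagons}
q=(4,1,2,2,2,1),\quad(3,2,1,3,2,1)\quad\text{or}\quad(3,1,3,1,3,1).
\end{equation}
The waist then has type $(5,0)$, $(4,2)$ or $(3,3)$, which contradicts (iii). So by lemma \ref{discs}(b), $\ell=K=6$ and $\Lambda$ is the star of a vertex of degree 6. This vertex is active, for otherwise $\Delta$ would be its star in $\sigma$. Hence it is tight.

(b) If $X$ meets $Z$, its discs of curvature at most 5 are flat, by lemma \ref{discs}(a). So either $K(X)=0$ and $e(X)\geq2$, or $X$ bounds a disc of curvature 6 and perimeter at least 7. In the second case $e(X)\geq-1$, and $e(X)\leq0$ only if $X$ is a single cycle of length 7 or 8. By (a), $Z$ is not empty, so such a cycle must occur. The remaining curvature lies in $A$, so any other component would have $e\geq2$. Hence there is no other component, and $\Gamma$ is regular.
\end{proof}

\begin{lemma}\label{positive}
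If the free faces include a large connected set, then $D(O)\geq0$.
\end{lemma}

\begin{proof}
As long as some active vertex has $s(u)\geq0$, replace $O$ by $O+u$. This does not increase $D$. When we stop, no vertex is tight, so all faces are free by lemma \ref{stuck}(a). Then $D\geq0$.
\end{proof}

\subsection{Counting across a cut}

For a set $B$ of vertices, let $E(B)$ be the number of tetrahedra with at least three vertices in $B$, minus the number of faces of $\sigma$ within $B$. Let $O_B$ be the set of tetrahedra with a vertex outside $B$. The triangles of $\del O_B$ within $B$ belong to distinct tetrahedra with exactly three vertices in $B$. Hence $E(B)\geq D(O_B)$, with equality only if every such tetrahedron contributes a triangle. By lemma \ref{positive}, $E(B)\geq0$ whenever a large connected set of faces lies outside $B$.

Split the vertices into two sets $L$ and $R$. Suppose that $m$ faces meet both sets, and that $Q$ tetrahedra have two vertices in each. Then
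\begin{equation}\label{cut}
E(L)+E(R)+Q=|M|-2n+m.
\end{equation}

\section{Proving the lower bound}\label{lower}

Let $M$ be a minimum filling, and so a simplicial ball. We suppose that $|M|\leq2n-7$ and derive a contradiction. Under the hypotheses of theorem \ref{main}, either $\sigma$ has a waist of type $(6,0)$, or all its waists, if any, have $a+b\geq7$.

\subsection{Tubes of type $(6,0)$}

Cut between two consecutive rings in the middle of the tube, with vertices $u_i$ below and $w_i$ above. Here $m=12$, so $E(L)+E(R)+Q\leq5$.

Send an oriented triangle $uww'$ with $u\in L$ and $w,w'\in R$ to the tensor $u\otimes(w'-w)$, and all other triangles to 0. Applying this map to $\del M=\sigma$ gives
\[
\sum_{i \bmod 6}u_i\otimes(w_{i+1}-w_i)=\sum\pm(u'-u)\otimes(w'-w),
\]
where the second sum is over the $Q$ tetrahedra $uu'ww'$. The left side has rank 5. So $Q=5$ and $E(L)=E(R)=0$, at every such cut. Moreover, the five edges $uu'$ form a spanning tree on the $u_i$, and the five edges $ww'$ form one on the $w_i$.

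Let $Y$ be one side of an edge $uu'$ in the first tree. Summing the coefficients of the vertices of $Y$ shows that $Y$ is an interval of the ring, and that $w$ and $w'$ are $|Y|$ steps apart. We claim that one of the trees contains two chords of its ring, or a chord joining opposite vertices. If the second tree does not, then the first has at most one non-pendant edge, which splits it into two and four vertices. The first tree then has a vertex of degree at least 4, and so two chords. By symmetry, assume that the claim holds for the upper ring, $U$.

Order the vertices of each tetrahedron by height, and let $N$ tetrahedra have both middle vertices in $U$. The five tetrahedra counted by $Q$ at the next cut have their second vertex in $U$. Hence
\[
0=E(R)-E(R\setminus U)=N+5-12,
\]
and $N=7$.

Call a tetrahedron \emph{low} if it has exactly one vertex below $U$, and let $t_j$ low tetrahedra have $j$ vertices in $U$. The link of an edge of the ring is a path from $L$ to $R$, so this edge lies in a low tetrahedron. The link of a chord is a cycle, so a chord lying in one low tetrahedron lies in two. Let $c$ be the number of such chords. They include the chords of the tree, whose links have exactly one edge in $L$. Thus $t_2+3t_3\geq6+2c$.

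Now $E(R)=D(O_R)=0$. So each low tetrahedron with a triangle in $U$ is adjacent, across this triangle, to a tetrahedron within $R$. These neighbors are distinct, by lemmas \ref{step}(b) and \ref{positive}. Hence $N\geq t_2+2t_3$. If $c\geq3$, this is at least $\frac23\cdot12=8$. If $c=2$, then $t_3\leq2$. If $c=1$, the chord joins opposite vertices and $t_3=0$. In all cases $N\geq8$, a contradiction.

\subsection{Spheres with no waist of length 6}

A tetrahedron with two faces on $\sigma$ will be called a \emph{rhombus}. We run the removal process while protecting some rhombi, and examine the place where it gets stuck.

\paragraph*{Step 1: there are many rhombi.}
The \emph{apex} of a face is the fourth vertex of its tetrahedron. If $O$ is the set of tetrahedra at a vertex $x$, then $D(O)\leq|M|-2n+6<0$. By lemma \ref{positive}, $x$ is not the apex of a large connected set of faces.

Suppose that some face $f$ is at distance more than 3000 from all curved vertices, all rhombi, and all tetrahedra with no face on $\sigma$. Every 3-cycle of $\sigma$ is a face, by (iii) and lemma \ref{discs}(d). So the apex $x$ of $f$ is adjacent to at most one vertex of $f$.

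Consider a face near $f$ with apex $x$, and an edge $e$ of it with neither end adjacent to $x$. The other tetrahedron on the triangle $xe$ has a face on $\sigma$, which can only be the other face at $e$. So the apex $x$ spreads across $e$. If $x$ is near $f$, then no short cycle near $x$ encloses curvature, and the faces touching the neighbors of $x$ form a lattice hexagon of side 2, with connected complement. In any case, $x$ spreads to a large connected set, which is impossible.

So there are $\Omega(n)$ tetrahedra with zero or two faces on $\sigma$. Since $|M|<2n$, more than half of them are rhombi.

\paragraph*{Step 2: getting stuck.}
Fix a large but bounded connected set $\Sigma$ of faces, with $r$ vertices. If $\sigma$ has a waist, let $\Sigma$ be one of the discs of lemma \ref{tubes}. Mark $100r$ rhombi, at distance more than 1000 from one another and from the curved vertices. Among the sets $O$ containing all tetrahedra which touch $\Sigma$, choose one minimizing
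\[
D(O)+\tfrac1{10}\,(\text{number of marked rhombi in }O).
\]
By lemma \ref{step}(a) the minimum is at most $6r+r/10$. Since $D\geq0$, at least $39r$ marked rhombi remain outside $O$. Since $D$ is an integer, enlarging $O$ cannot decrease $D$ unless ten more marked rhombi are taken. Consequently all the sets considered below are stable and have the same potential.

Let $A$ be the free component containing $\Sigma$. Repeatedly replace $O$ by $O+u$, where $u$ is a tight boundary vertex of $A$. Use a vertex of a remaining marked rhombus only when there is no other choice, and say that we are \emph{stuck} at such a moment. Then (\ref{adjacent}) shows that lemma \ref{stuck}(b) applies, and lemma \ref{stuck}(a) shows that we can continue.

Stop when stuck for the third time. At least two steps have been made. The sphere $\Gamma$ is obtained from $\sigma$ by replacing a disc $\Delta$ of curvature 6 by a disc $\Lambda$. Their boundary $\gamma$ is a waist, and $|Z|\leq2$.

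Suppose that a cycle of $\Gamma$ of length at most 6 has $\Sigma$ on one side. If that side had curvature 6, the cycle would have the same type as the boundary of $\Sigma$, whereas $a+b\geq7$. Hence
\begin{equation}\label{five}
\text{the cycle and its other side have total curvature at most 5.}
\end{equation}
In particular $\Gamma$ is simplicial. Indeed, a double edge would have three faces on each side at both ends, and so curvature 6 on each side.

\paragraph*{Step 3: looking back.}
We claim that some vertex of $\Gamma$ outside $\Sigma$ has degree at most 4. Suppose not. Since $s\leq0$, $\Gamma$ then shares no vertex with the rest of $\del O$.

Let $u$ be the vertex used in the last step. Let $Y$ consist of the faces of $\Gamma$ which contain $u$, or are opposite $u$ in a tetrahedron just removed. The boundary of $Y$ is contained in the link of $u$ in the previous $\del O$, which has six edges, and it separates $u$ from $\Sigma$. By (\ref{five}) and lemma \ref{discs}(c), $Y$ is a disc bounded by this whole link. It is not the star of $u$, since $u$ had a covered face. So $Y$ is special. In particular, $\Gamma$ has two adjacent faces, outside $\Sigma$, whose four vertices have degree 5.

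Before the step, the surface $\Gamma^-$ had the star of $u$ in place of $Y$. By (\ref{five}), the boundary of $Y$ is flat in $\Gamma$. So outside $\Sigma$, the curved vertices of $\Gamma^-$ are five neighbors of $u$ and one other vertex $z$, all of degree 5. The same argument therefore applies to the preceding step, and $\Gamma^-$ too has two such adjacent faces.

The link of $u$ in $\Gamma^-$ has no chord, by (\ref{five}) and lemma \ref{discs}(c). So each of these two faces joins $z$ to an edge of that link. Their common vertex on the link then has degree 4. This contradiction proves the claim.

\paragraph*{Step 4: looking ahead.}
By the claim and (\ref{balance}), $\gamma$ has length 7, $|Z|=2$, and $\Lambda$ is flat. The difference $k-q=-s$ is 0 on $Z$, is 2 at one vertex of $\gamma$, and is 1 at the other four.

Since $\gamma$ is a shortest path when laid out in the lattice, $k$ takes the values $2,3,4$, with the 2's and 4's alternating. Also, $\Delta$ cannot be cut into two discs of perimeter at most 6. Neither piece could have curvature 6, so both would lie close to $Z$ and be flat. In particular $\Delta$ has no chord.

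Write $Z=\{c,d\}$, where the marked rhombus has faces $abc$ and $abd$. Passing to $O+c$ leaves $s(d)=0$. By lemma \ref{step}(c), every remaining tetrahedron on $cd$ lies against an inner triangle containing $cd$. So we may assume that $cad$ is a triangle of $\Lambda$. By (\ref{adjacent}), $a$ is not tight, so it lies on $\gamma$. Hence
\[
\gamma=(c,a,d,w_1,w_2,w_3,w_4),\qquad k(a)=2,\quad q(a)=1,\quad k(c),k(d)\in\{3,4\}.
\]
The rest of $\Lambda$ is a flat hexagon, with two or three faces at $c$ and at $d$, and at most three at each $w_i$. By lemma \ref{discs}(b) and (\ref{hexagons}), it is the star of a tight vertex $x$, or the zig-zag $(3,2,1,3,2,1)$.

Every triangle of $\Lambda$ at $c$ contains $cd$ or an edge of $\gamma$, so it is not a free face. Thus the faces of $\Delta$ at $c$ are all covered. The triangles opposite $c$ in the remaining tetrahedra therefore form a disc $R$ in the link of $c$, bounded by two paths from $a$ to $w_4$. One path runs through the neighbors of $c$ in $\Lambda$. The other runs through its interior neighbors $b=b_1,\dots,b_{k(c)-1}$ in $\Delta$. The paths are internally disjoint, by (\ref{adjacent}) and the absence of chords.

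Pass to $O+c$. A vertex $w$ lies in $t(w)$ triangles of $R$. By lemma \ref{step}(c), $s$ increases by $t$ at $a$ and $w_4$, and by $t-2$ at the other vertices of the first path. Since $s\leq0$ still holds, $t(a)=1$ and $t(d)=2$.

\emph{Case 1: the star of $x$.} Here $k(c)=k(d)=3$. Exchanging $c$ and $d$ if necessary, assume that $k-q=1$ at $w_4$. Along the path $a,d,x,w_4$ we then have $t=1,2,2,1$. So the triangles of $R$ on its three edges have the same third vertex. This vertex must be both $b_1$ and $b_2$, a contradiction.

\emph{Case 2: the zig-zag.} We may assume that $k(c)=4$, $k(d)=3$, and $q=1,3,2,1$ at $w_1,\dots,w_4$. By alternation $k(w_1)\neq2$, so $k-q=1$ at $w_2,w_3,w_4$. The first path is $a,d,w_2,w_3,w_4$, with $t(w_2),t(w_3)\leq3$ and $t(w_4)=1$. So $R$ contains $adb$, $dw_2b$ and $w_3w_4b_3$.

The second face of $\sigma$ at the edge $db$ stays covered, and $d$ stays tight. By (\ref{adjacent}), $b$ does not become tight, so $t(b)\leq3$. This forces the triangle $bw_2b_2$, and then $w_2b_2w_3$. Hence $t(w_2)=t(w_3)=3$, and both $w_2$ and $w_3$ become tight. By (\ref{adjacent}), the face of $\Delta$ on $w_2w_3$ must have become free, so it is $w_2b_2w_3$. But then the path $c,b_2,w_2$ cuts $\Delta$ into discs of perimeters 5 and 6, a contradiction.

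This proves the converse part of theorem \ref{main}.

\section{Constructing short flip sequences}\label{upper}

We now show that $d(T_1,T_2)\leq2n-7$ if one of (i)--(iii) fails. The flip distance in a $v$-gon is at most $2v-6$, and at most $2v-10$ for $v\geq13$ [1]. Applied to the two sides of a common diagonal, this gives $d\leq2n-8$. A vertex of degree at least 7 gives $d\leq2n-7$. So we assume again that $\sigma$ is simplicial, with degrees at most 6.

\subsection{From fillings to flips}

An edge of a filling is \emph{new} if it is not in $\sigma$. It is \emph{crossed} if its link meets both arcs of the polygon between its ends. The next lemma is close in spirit to the taut triangulations of Lackenby [9].

\begin{lemma}\label{order}
Suppose that a filling $M$ has $|M|-(n-1)$ new edges, and that they are all crossed and have connected links. Then $d(T_1,T_2)\leq|M|$.
\end{lemma}

\begin{proof}
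Each oriented tetrahedron is a flip, which destroys one diagonal of its quadrilateral and creates the other. In $\del M=T_1-T_2$, count the triangles lying along one side of a diagonal $e$. This shows that destructions of $e$ exceed creations by 1 if $e$ is in $T_1$, and by 0 if $e$ is new. A new edge is a diagonal of some tetrahedron, by hypothesis. So the new edges and the $n-1$ diagonals of $T_1$ are all destroyed. There are $|M|$ of them. Hence each is destroyed exactly once, and nothing else is.

Suppose that we have performed some of the flips and reached $T\neq T_2$. The remaining tetrahedra have boundary $T-T_2$. So each triangle of $T$ not in $T_2$ is destroyed by one of them. Draw an arrow from this triangle across the diagonal which that tetrahedron destroys. The diagonal is not in $T_2$, so the arrow leads to another triangle not in $T_2$. Since the dual of $T$ is a tree, two triangles point to each other. Their tetrahedra destroy the same diagonal and so coincide. This flip can be performed next.
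\end{proof}

A cone over a sphere with $v$ vertices has $v-3$ more tetrahedra than new edges. This gives the count in lemma \ref{order} for all the fillings below, and their links are cycles. We only need to check that the new edges are crossed.

\subsection{Choosing the vertex of a cone}

Let $P$ be a triangulated disc without chords, on some of the vertices of the polygon, with boundary $\gamma=(0,1,\dots,\ell-1)$ and $\ell\leq5$. Order its vertices cyclically as on the polygon. Assume that two consecutive vertices are either adjacent in $P$ or both on $\gamma$, and that the pairs of the second kind do not interleave on $\gamma$. This is automatic if $P$ is a disc of $\sigma$.

A \emph{bridge} is an arc of the polygon which joins two non-adjacent vertices of $\gamma$ and contains no other vertex of $\gamma$. It is \emph{inside} if it contains interior vertices of $P$, and \emph{outside} otherwise. Close $P$ into a sphere by the fan of edges $0j$, $2\leq j\leq\ell-2$, and cone this sphere from an interior vertex $x$ of $P$.

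\begin{lemma}\label{fan}
Suppose that 0 is not the end of two inside bridges. If there are inside bridges not joining $1$ to $\ell-1$, choose one, ending at 0 if possible, and take $x$ on it. Otherwise take any $x$. Then every new edge at $x$ is crossed. Moreover, for a fan edge $0j$, an arc from $0$ to $j$ which avoids $j-1$, $j+1$ and $x$ ends with an outside bridge.
\end{lemma}

\begin{proof}
The link of a new edge $xu$ consists of the neighbors of $u$ in the sphere. So, leaving $u$ in either direction, we must meet such a neighbor before $x$. This is clear unless we leave along an outside bridge.

Two interleaving bridges cannot be both inside or both outside. This excludes five bridges. If there are bridges at all, the polygon therefore visits $\gamma$ in one of two orders, with indices modulo $\ell$.

\emph{Case 1: $i-1,i+1,i,i+2$, followed by $i+3$ if $\ell=5$.} By symmetry, the bridge from $i-1$ to $i+1$ is outside, and the one from $i$ to $i+2$ is inside. If $x$ is on the latter, then from $i-1$ we reach $i$, and from $i+1$ we reach $i+2$, before $x$.

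\emph{Case 2: $\ell=5$ and $i-2,i,i+2,i+1,i-1$.} The two bridges at $i$ are on one side, and the bridge from $i+1$ to $i-1$ is on the other.

\emph{Subcase 1: the bridges at $i$ are outside.} If $x$ is on the third bridge, then from $i\pm2$ we reach $i\mp2$, and from $i$ we reach $i\pm1$, before $x$.

So far there was only one inside bridge. If it contains $x$, the last assertion is clear. If it joins 1 to $\ell-1$, the outside bridges join ends of fan edges, and both assertions hold for any $x$.

\emph{Subcase 2: the bridges at $i$ are inside.} Then $i\neq0$. Up to reflection, the order is $1,3,0,4,2$ or $2,4,1,0,3$. In the first order, $x$ is between 3 and 0. From 4 we reach 3, and from 2 we reach 0, before $x$. In the second order, the outside bridge joins the neighbors 0 and 3. The last assertion can be read off the two orders.
\end{proof}

\subsection{Local obstructions}

Suppose that (i) or (ii) fails. We find a chordless cycle $\gamma$ of length $\ell\leq5$, bounding a disc $\Delta$ with $k(0)\geq\ell-1$.

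If $\sigma$ has a separating triangle, for instance around a vertex of degree 3, take its smaller side. Otherwise, if two vertices of degree 4 are adjacent, take the faces touching them. This disc has $K=4$ and $k=(3,2,3,2)$. Otherwise, take the faces touching one of the other two configurations in (ii). This disc has $K=5$ and $k=(4,2,3,3,2)$. In the last two cases, a chord or a repeated vertex on the boundary would produce one of the earlier cases.

Let $P$ be the complement of $\Delta$, and close both discs by the fan at 0. Cone $\Delta$ from 0, and $P$ from a vertex $x$ of degree 6. This uses $2n-k(0)+(\ell-2)-6\leq2n-7$ tetrahedra. If $\ell=5$, the vertex 0 has at most one neighbor inside $P$, so lemma \ref{fan} always applies. An outside bridge reaches $j$ from a neighbor of $j$ in $\Delta$, which lies in the link of $0j$. So all new edges are crossed, provided that the chosen bridge contains a vertex $x$ of degree 6.

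Suppose that it does not. A bounded connected subgraph has curvature at most 6, by lemma \ref{discs}(a) applied to its complementary regions. So the bridge has at most $6-K$ inner vertices. It cuts $P$ into two discs of perimeter at most 5. One is large, and so has curvature at least 6. By lemma \ref{discs}(b), the curvature left over is too small for the other disc to have an interior vertex. If this other disc is a quadrilateral, its vertex off the bridge lies in at least three of its faces. If it is a pentagon, then $\gamma$ is flat, and one of the vertices $1,\ell-1$ lies in four of its faces. Both are impossible.

\subsection{Tubes with $a+b\leq5$}

Take a ring $\gamma$ in the middle of the tube, of length $\ell\leq5$. Cone the faces on one side from a vertex $x$ of that side, and those on the other side from a vertex $y$. Add the tetrahedra $xye$ for the edges $e$ of $\gamma$. If $x$ and $y$ have degree 6, this uses $2n-12+\ell$ tetrahedra.

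Choose $x$ and $y$ near $\gamma$, and on bridges if there are any. The edge $xy$ is crossed because $\gamma$ separates $x$ from $y$. If the side of $x$ has at most one bridge, the edges at $x$ are crossed as in case 1 and subcase 1 above, where the fan was not needed. If it has two, the only outside bridge contains $y$, which is in the link of $xu$ for every $u\in\gamma$. The same holds for $y$.

\subsection{Tubes of type $(3,3)$}

This cylinder has three vertices at each integer height, and its edges parallel to the axis form six lines. Let $a,b,c$ be the vertices at height 0. Let $c^-c^+$ be the edge from height $-1$ to height 1 which passes between $a$ and $b$, and define $a^\pm,b^\pm$ likewise. Take the three tetrahedra $abc^-c^+$, $bca^-a^+$, $cab^-b^+$. What remains is two spheres sharing the triangle $abc$. Cone them from vertices $x$ and $y$ of degree 6, at heights at most $-2$ and at least 2. This uses $3+(2n+2)-12=2n-7$ tetrahedra.

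If possible, choose the position so that $c^-c^+$ is not a polygon edge. Then $c^-$ and $c^+$ are on opposite sides of $ab$. Otherwise the polygon follows all six lines through the middle of the tube. Beyond each end it pairs them without crossings, and such a pairing joins neighboring lines, except for at most one opposite pair. So we can put $c^-c^+$ on a line which is paired with the line of $a$ at one end and with the line of $b$ at the other. Then $c^-$ and $c$ are on opposite sides of $ab$.

In both cases $ab$ is crossed. Also, lemma \ref{fan} applies to the disc formed by $abc^-$ and the faces at heights at most 0, with boundary $(c,b^-,a,b,a^-)$ and fan at $c$. Indeed $c$ has only one interior neighbor, and every inside bridge contains a vertex at height $-2$ or $-3$, which we take as $x$. Choose $y$ in the same way. An arc from $c$ to $a$ avoiding the link of $ca$ would have to reach $a$ from above, by the choice of $x$, and from below, by the choice of $y$. So $ca$ is crossed, and so is $cb$.

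\subsection{Tubes of type $(4,2)$}

This cylinder has two vertices $h$ and $\ov h$ at each integer height $h$. The neighbors of $h$ are $h\pm1$, $\ov{h\pm2}$ and $\ov{h\pm3}$, and exchanging $h$ with $\ov h$ is a symmetry. The \emph{span} of an edge is the difference of the heights of its ends.

The \emph{filling at level 0} begins with the tetrahedra
\[
(0,1,\ov2,\ov3),\qquad(0,1,\ov2,-1),\qquad(1,\ov1,\ov2,-1),\qquad(1,\ov1,-1,\ov{-1})
\]
and their images under $h\mapsto\ov h$ and $h\mapsto-h$. These 13 tetrahedra cover 16 faces. They leave two spheres, on the positive and on the negative heights, each with four new triangles. Cone these from vertices $x$ and $y$ of degree 6, at heights at least 4 and at most $-4$. The total is $13+(2n-8)-12=2n-7$. Up to symmetry, the new edges not at $x$ or $y$ are the following.
\[
\begin{array}{c|c|c|c}
\text{edge}&(1,-1)&(1,\ov2)&(1,\ov1)\\ \hline
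\text{link}&0,\ov2,\ov1,\ov{-1},\ov{-2}&0,\ov3,x,\ov1,-1&x,\ov2,-1,\ov{-1},2
\end{array}
\]
We must choose the level according to the polygon.

Let $p(h)$ be the number of times that the polygon passes from above height $h$ to below it, or back. This number is even. The vertex 0 is \emph{steep} if one of its polygon neighbors has height at least 2 and the other at most $-2$. It is \emph{tame upward} if $(0,\ov3)$ is not a polygon edge, or if the polygon, followed from $\ov3$ through 0, first returns to positive height at $1$ or $\ov2$. These definitions extend by symmetry to all vertices, and to \emph{tame downward}.

\begin{lemma}\label{level}
(a) If $(1,-1)$ is not crossed, then $0$ and $\ov0$ are both steep, and an arc of the polygon joins $1$ to $\ov0$ through heights at least 2.

(b) If $0$ is tame upward, then $x$ can be chosen so that $(1,\ov2)$, $(\ov1,2)$ and the edges at $x$ are crossed. The edge $(1,\ov1)$ is crossed too, unless $p(0)\geq6$ and an arc joins $1$ to $\ov1$ or $3$ through heights at most 0.
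\end{lemma}

\begin{proof}
(a) Let $J$ be an arc from $1$ to $-1$ avoiding the link. It leaves $1$ for a height at least 2, and reaches $-1$ from a height at most $-2$. It can only pass between these ranges through $\ov0$. This proves everything except that 0 is steep.

The neighbors of 0 form two paths from $1$ to $-1$. If 0 is not steep, one of these paths contains both its polygon neighbors. The other path then lies in $T_1$ or in $T_2$, so its vertices occur in order along $J$. But it contains $\ov2$ or $\ov{-2}$.

(b) If $(0,\ov3)$ is not a polygon edge, its ends are on opposite sides of $(1,\ov2)$. Otherwise, suppose that an arc $J$ from $1$ to $\ov2$ avoids the link. It reaches $\ov2$ from $4$ or $5$, so the cycle formed by $J$ and the path $\ov2,0,1$ separates $\ov3$ from $\ov1$. The other arc thus goes from $\ov3$ through 0 to $\ov1$ before meeting $1$ or $\ov2$, contradicting tameness. So $(1,\ov2)$ is crossed.

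By tameness, lemma \ref{fan} applies to the disc formed by $(1,\ov2,\ov3)$ and the faces at positive heights, with boundary $(\ov1,3,2,1,\ov2)$ and fan at $\ov1$. Indeed $\ov1$ has only one interior neighbor, and every inside bridge contains a vertex at height 4, 5 or 6, which we take as $x$. An outside bridge reaches $2$ from $\ov0$ or $\ov{-1}$, so $(\ov1,2)$ is crossed.

If $(1,\ov1)$ is not crossed, then an outside bridge from $\ov1$ or $3$ to $1$ avoids $-1$ and $\ov{-1}$. It must reach a negative height. It separates $-1$, a neighbor of $\ov2$, from $\ov{-1}$, a neighbor of $2$, among the vertices at heights at most 0. So the rest of the polygon visits $-1$ and $\ov{-1}$ and has a positive height in between. Hence $p(0)\geq6$.
\end{proof}

In particular, a level with $p\leq4$ works if one of its two vertices is not steep, one is tame upward, and one is tame downward.

\emph{Case 1: the height has a local extremum along the polygon, in the middle of the tube.} Such a vertex is not steep and is tame both ways. So its level, say 0, works unless $p(0)\geq6$. In that event, at least five polygon edges jump over height 0. They lie on the path $\ov2,-1,\ov1,-2$ and its barred image, so the polygon contains one of these two paths. It then has local extrema at heights $1$ and $-1$ as well. If no level works, it follows that every height in a long range is jumped over by five edges. But there are two polygon edges per height on average, and each jumps over at most two heights.

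\emph{Case 2: the polygon runs through the middle in at most four monotone strands.} Suppose first that it has an edge of span 1 there, say $(-1,0)$. Then 0 is not steep and is tame downward. So level 0 works unless $(0,\ov3)$ and $(\ov0,3)$ are both polygon edges. In that event the other two strands contain $(1,2)$ and $(\ov1,\ov2)$. Below, the strand of $1$ is joined to a neighboring strand, that of $0$ or that of $\ov0$. In the first case 0 is tame upward and level 0 works. In the second, 2 is tame upward and level 2 works.

If there is no edge of span 1, then all spans are 2, since an edge of span 3 would give a fifth strand. All vertices are tame. By lemma \ref{level}(a), level 0 fails only if the strand of $\ov0$ and $2$ is joined above to that of $1$. Level 1 fails only if it is joined to that of $\ov1$. So one of these levels works.

\emph{Case 3: there are more than four monotone strands.} Then there are six, and all spans are 3. Number the strands modulo 6 around the tube, with $h$ on strand $h$ and $\ov h$ on strand $h+3$. The pairings above and below join strands of opposite parity. By lemma \ref{level}(a), $(1,-1)$ and $(\ov1,\ov{-1})$ are crossed.

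If both pairings join only neighboring strands, lemma \ref{level}(b) settles both halves of the filling. Otherwise, since the polygon is a single cycle, each pairing has an opposite pair, and these two pairs differ. Choose the level so that the pair above is $\{1,4\}$. Then the mirror image of lemma \ref{level}(b) settles the lower half. If the pair below is $\{2,5\}$, the lemma settles the upper half too. If it is $\{0,3\}$, put $x$ high on strand 1. The polygon then visits $1,x,\ov1,\ov2,\ov3,3,2$ in this order. So $(1,\ov1)$, $(1,\ov2)$ and $(\ov1,2)$ are crossed. The edges at $x$ are crossed because, going down from $\ov3$ or from $3$, we meet its neighbor $1$ or $\ov1$ before $x$.

Theorem \ref{main} is now proved.

\section{Treating the tubes of type $(5,1)$}\label{exception}

\subsection{The criterion can fail}

The cylinder of type $(5,1)$ has the integers as vertices, with faces $(h,h+1,h+6)$ and $(h,h+5,h+6)$. The triangles $015,145,124,234$ span the ring $0,\dots,5$. The six tetrahedra
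\[
0156,\quad1567,\quad1457,\quad1247,\quad2348,\quad2478
\]
fill the space between this hexagon and its translate by 3. Stack $j$ such layers, and discard the first tetrahedron together with the vertex 0. We obtain a sphere with $n=3j+3$, filled with $6j-1=2n-7$ tetrahedra. Its first six vertices have degrees $5,5,4,6,5,5$, and its last six have degrees $5,6,5,4,6,4$. It satisfies (i)--(iii).

Let the polygon follow the six residue classes modulo 6. Join them by the edges $12$, $34$, $56$ at the low end, and by the other pairing of neighboring classes at the high end. The classes then occur in their natural cyclic order. The $3j-3$ new edges are translates of $15$, $14$ and $24$. Their links contain the corresponding translates of $\{0,4\}$, $\{2,5\}$ and $\{1,3\}$. So they are crossed, and $d\leq2n-7$ by lemma \ref{order}.

\subsection{Deciding the remaining pairs}

Conditions (i)--(iii) and the types of the waists can be tested in polynomial time, and small $n$ is a finite problem. So suppose that (i)--(iii) hold and that $\sigma$ has a waist. We must decide whether some flip sequence has length at most $2n-7$.

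Lemma \ref{tubes} gives nested sets of vertices $L_1\subset\dots\subset L_r$, each of which has a large connected set of faces on both sides. The first set, the complement of the last, the successive differences, and the numbers $m$ in (\ref{cut}) are all bounded. Section \ref{potential} applies to arbitrary fillings. So for any filling with at most $2n-7$ tetrahedra, the three terms on the left of (\ref{cut}) are non-negative and bounded, at each of these cuts.

Build the filling in stages, so that after stage $i$ it consists of the tetrahedra with at least three vertices in $L_i$. Each stage, and the final completion, adds a bounded number of tetrahedra. After stage $i$, the triangles still waiting to be paired belong to the $Q$ tetrahedra split evenly by the cut, so their number is bounded.

For each pair of opposite triangles, draw an arrow from the flip which creates the triangle to the flip which destroys it. The filling comes from a flip sequence exactly when, for some pairing, there is no directed cycle. It is therefore enough to remember the number of tetrahedra used, the waiting triangles, which of them are joined by directed paths, and which of the $m$ faces on the cut have been matched. There are polynomially many such states and transitions, and dynamic programming decides the question. This proves theorem \ref{algo}.

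\section{Comments}\label{comments}

Section \ref{lower} does not use the polygon. It shows that every large sphere satisfying the conditions of theorem \ref{main} needs $2n-6$ tetrahedra, whether or not it is presented as a pair of triangulations. So for large $n$, outside type $(5,1)$, a pair is at maximum distance exactly when its sphere needs the maximum number of tetrahedra. Some assumption on $n$ is necessary here, since [4] gives a counterexample with 16 vertices.

The picture differs from the one expected in [2] in two ways. There are two more local obstructions. There are also obstructions which come from the whole length of a tube. In section \ref{exception}, a single tetrahedron is saved by a pattern which repeats with period 3 from one end of the sphere to the other. It would be interesting to replace the algorithm for type $(5,1)$ by an explicit condition on the two ends, the length and the polygon.

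Finally, we do not know whether all the spheres certified by theorem \ref{main} admit a weight function in the sense of [2], that is, whether the linear program also has value $2n-6$ on them.

\section*{References}

\noindent[1] D. D. Sleator, R. E. Tarjan and W. P. Thurston. \textit{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1, 1988, 647--681.

\noindent[2] C. Mathieu and W. P. Thurston. \textit{Rotation distance using flows}, 1992, arXiv:2409.17905.

\noindent[3] L. Pournin. \textit{The diameter of associahedra}, Adv. Math. 259, 2014, 13--42.

\noindent[4] P. Doyle, M. Ellison and Z. Wang. \textit{Filling a triangulation of the 2-sphere}, arXiv:2303.10773.

\noindent[5] P. Doyle, M. Ellison and Z. Wang. \textit{Taut fillings}, arXiv:2505.09736.

\noindent[6] Z. Wang. \textit{Flip distance and triangulations of a ball}, arXiv:2205.11623.

\noindent[7] J. Dorfer. \textit{Flip distance between triangulations of convex polygons is NP-complete}, arXiv:2602.22874.

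\noindent[8] F. Kardo\v s and R. \v Skrekovski. \textit{Cyclic edge-cuts in fullerene graphs}, J. Math. Chem. 44, 2008, 121--132.

\noindent[9] M. Lackenby. \textit{Taut ideal triangulations of 3-manifolds}, Geom. Topol. 4, 2000, 369--395.

\end{document}
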